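\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mF{{\mathbb F}}
\def\mH{{\mathbb H}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\Nm{\operatorname{Nm}}
\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\SL{\operatorname{SL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A simply connected surface with $p_g=0$ and $K^2=3$ over $\mQ$]
{A simply connected surface of general type with $p_g=0$ and $K^2=3$
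over $\mQ$ and over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H. Park, J. Park and D. Shin constructed a simply connected minimal complex
surface of general type with $p_g=0$ and $K^2=3$. We prove that such a surface
exists over every field of characteristic different from $59$, in particular
over $\mQ$ and over $\mF_2$. It is obtained by dividing a Hilbert modular
surface by an involution. We also obtain simply connected surfaces of general
type over $\mQ$ with $p_g=0$ and $K^2=1,2,4$.
\end{abstract}

\maketitle

\section{Introduction}

Simply connected surfaces of general type with $p_g=0$ are homeomorphic to
rational surfaces, and very few ways of constructing them are known. The first
example, with $K^2=1$, is due to Barlow~\cite{B}. Y. Lee and J. Park~\cite{LP}
reached $K^2=2$ by $\mQ$-Gorenstein smoothing, and H. Park, J. Park and D. Shin
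reached $K^2=3$ in~\cite{PPS3} and $K^2=4$ in~\cite{PPS4}. Further examples
come from quotients of fake projective planes~\cite{CS}. Recently Szab\'o found,
with the help of a computer, an example with $K^2=4$ coming from a fake
quadric~\cite{Sz1}, and examples with $K^2=5$ and $6$~\cite{Sz2}.

It is natural to ask over which fields such surfaces exist. Y. Lee and
Nakayama~\cite{LN} carried the smoothing method over to all \emph{algebraically
closed} fields for $1\le K^2\le4$, with one exception for $K^2=4$. However, a
smoothing is parametrized by a curve about which one has only local information.
Over $\mQ$ or $\mF_p$ this curve need not have a rational point with smooth
fiber, so the method yields a surface only over some unknown finite extension.
For $K^2=1$ there are examples over $\mQ$ given by equations, see for
instance~\cite[\S6.12]{Sz2}. We know of no earlier existence theorem over $\mQ$,
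or over a prescribed finite field, for $K^2=3$.

In this article we free the main theorem of~\cite{PPS3} from the assumption
that the ground field is algebraically closed. A \emph{surface} over a field $k$
is smooth, projective and geometrically connected. The words minimal, of general
type and simply connected refer to the surface over $\bar k$, the last one in the
\'etale sense. We write $q=h^1(\cO)$. Our main result reads as follows.

\begin{theorem}\label{thm-main}
Let $k$ be any field of characteristic different from $59$. Then there exists a
simply connected minimal surface of general type over $k$ with $p_g=q=0$ and
$K^2=3$. For $k=\mQ$ it can be chosen so that its complex points form a simply
connected manifold.
\end{theorem}

The key point is to use a surface which solves a moduli problem, so that it comes
with models over the prime fields. We start with the Hilbert modular surface $X$
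of $\mQ(\sqrt5)$ of level $\Gamma_0(8+\sqrt5)$. It has $p_g=0$, $K^2=6$ and
fundamental group $\mZ/29$. The Fricke involution has four fixed points and
inverts this group, so the quotient is simply connected with $K^2=3$. We then
reduce modulo $p$. The prime $5$ needs a splitting model, and at the prime $2$
the involution is wild. No computer calculation is used in the proof.

Killing a cyclic fundamental group by a dihedral action is Barlow's
idea~\cite{B}. Quotients of compact quaternionic surfaces by involutions were
studied by D\v{z}ambi\'c and Roulleau~\cite{DR} and by Szab\'o~\cite{Sz1}, and
our complex surface is a non-cocompact analogue of theirs. Numerical invariants
of Hilbert modular surfaces of small genus were computed in~\cite{Ha,A+}, and we
claim no novelty for those of $X$.

A second level gives $K^2=1$ and $2$ in Section~\ref{sec-6}. In
Section~\ref{sec-7} we show that the surface of~\cite{Sz1} descends to $\mQ$.

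\begin{theorem}\label{thm-main2}
For each $1\le d\le4$ there exists a simply connected minimal surface of general
type over $\mQ$ with $p_g=q=0$ and $K^2=d$. For $d=1,2$ such a surface exists
over every field of characteristic different from $2$ and $11$. For $d=4$ it
exists over every field whose characteristic lies outside a finite set of primes.
\end{theorem}

These theorems do not raise the largest known value $K^2=6$ over $\mC$. We have
not been able to remove the exception $59$ from Theorem~\ref{thm-main}: it is the
norm of the level, and the argument does not apply there.

\section{Hilbert modular surfaces and finite quotients}\label{sec-2}

In this section we fix notation and collect the known results that we need.

Let $F=\mQ(\sqrt5)$, $\varepsilon=(1+\sqrt5)/2$ and $O=\mZ[\varepsilon]$. Every
nonzero ideal of $O$ has a totally positive generator. Let $\fn=(\nu)$, with $\nu$
totally positive, be a product of $r\ge1$ distinct primes. As usual,
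$\Gamma_0\subset\SL_2(O)$ is the group of matrices $\mat abcd$ with $c\in\fn$, and
$\Gamma_1\subset\Gamma_0$ is defined by $a\equiv d\equiv1\pmod\fn$. We put
\[
 G=\Gamma_0/\pm\Gamma_1=(O/\fn)^\times/\{\pm1\}.
\]
The translations by $O$ have $2^r$ orbits on $\mP^1(O/\fn)$, each stable under
the diagonal matrices, so $U=\Gamma_0\backslash\mH^2$ has $2^r$ cusps.

For each divisor $\fm=(\mu)$ of $\fn$, with $\mu$ totally positive, the matrices
$\mat{a\mu}{b}{c\nu}{d\mu}$ with $a,b,c,d\in O$ and determinant $\mu$ define the
Atkin--Lehner automorphism $w_\fm$ of $U$. These form a group $W\cong(\mZ/2)^r$
which permutes the cusps simply transitively. The Fricke involution $w=w_\fn$ is
given by $\mat0{-1}\nu0$.

\begin{proposition}[\cite{Hi}; \cite{vdG}, Chapters II and IV]\label{pro-Hir}
Suppose that $\Gamma_0/\{\pm1\}$ is torsion free. Let $X$ be the compactification
of $U$ obtained by resolving the cusps minimally, and let $N=X\setminus U$.
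\begin{enumerate}
\item $e(U)=2\zeta_F(-1)\,[\SL_2(O):\Gamma_0]
      =\frac1{15}\prod_{\fp\mid\fn}(\Nm\fp+1)$.
\item $K_X+N$ is nef, has degree $0$ on each component of $N$, and satisfies
      $(K_X+N)^2=2e(U)$.
\item The cusp $\infty$ is resolved by one rational curve, which has one node and
      self-intersection number $-1$.
\item The kernel of $\Gamma_0/\{\pm1\}=\pi_1(U)\to\pi_1(X)$ is generated by the
      unipotent elements.
\end{enumerate}
\end{proposition}

In (3) the stabilizer of $\infty$ is the same as in $\SL_2(O)$, and the cycle
comes from the continued fraction $\varepsilon^2=[3,3,\dots]$. Statement (4) holds
because the meridians of the two branches at a node form a basis of the lattice
of translations at the cusp.

\begin{proposition}[\cite{Va,Li}]\label{pro-Vas}
The group $\Gamma_1$ is generated by the matrices $\mat1b01$ with $b\in O$ and
$\mat10c1$ with $c\in\fn$.
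\end{proposition}

\begin{proposition}[\cite{Ray}, Th\'eor\`eme 4.1.2]\label{pro-Ray}
Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ whose
absolute ramification index is less than $p-1$. If $\cY$ is smooth and projective
over $R$, then $\Pic^\tau_{\cY/R}$ is flat over $R$.
\end{proposition}

\begin{proposition}[\cite{Art}]\label{pro-Art}
Let $k$ be algebraically closed of characteristic $2$, and let an involution act
on $k[[u,v]]$ freely outside the closed point. Then $u,v$ can be chosen so that the
involution is $(u,v)\mapsto(u+a,v+b)$, where
\[
 u^2+au+x=0,\qquad v^2+bv+y=0,
\]
the elements $a,b\in k[[x,y]]$ are coprime non-units, and $k[[u,v]]$ is free of
rank $4$ over $k[[x,y]]$. The ring of invariants is
$k[[x,y,z]]/(z^2+abz+a^2y+b^2x)$.
\end{proposition}

\begin{lemma}\label{lem-Arm}
Let $T$ be a simply connected surface over an algebraically closed field, and let
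$H$ be a finite group of automorphisms generated by elements having a fixed point.
If $T/H$ has only rational double points, then its minimal resolution is simply
connected. Over $\mC$ the same holds in the topological sense.
\end{lemma}

\begin{proof}
The exceptional fibers are trees of $\mP^1$'s, so the resolution does not change
the fundamental group. The topological statement for $T/H$ is Armstrong's
theorem~\cite{Arm}. A finite \'etale cover of $T/H$ pulls back to $T\times\Sigma$
for a finite $H$-set $\Sigma$. An element fixing $t\in T$ acts trivially on
$\{t\}\times\Sigma$. Hence $H$ acts trivially on $\Sigma$, and the cover
$(T\times\Sigma)/H$ is trivial.
\end{proof}

\section{The main construction}\label{sec-3}

We take $\nu=8+\sqrt5$, so that $\fn$ is a prime of norm $59$ and $r=1$. Since
$59-1=2\cdot29$, this level has the following properties.
\begin{enumerate}
\item[(a)] $\prod_{\fp\mid\fn}(\Nm\fp+1)=60$, and $r\le2$.
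\item[(b)] For each $m\in\{3,4,5\}$ there is a prime $\fp\mid\fn$ with
           $\fp\nmid m$ and $m\nmid\Nm\fp-1$.
\item[(c)] $G$ has odd order.
\end{enumerate}
Except in characteristic $2$ we use nothing else about $\fn$. We keep $r$ in the
notation for the sake of Section~\ref{sec-6}.

\begin{lemma}\label{lem-tf}
The group $\Gamma_0/\{\pm1\}$ is torsion free.
\end{lemma}

\begin{proof}
A root of unity other than $\pm1$ in a quadratic extension of $F$ has order
$3,4,5,6$ or $10$. So an element $\ne\pm1$ of finite order in $\Gamma_0$ has a
power $u$ with $\Phi_m(u)=0$, where $m\in\{3,4,5\}$ and $\Phi_m$ is the cyclotomic
polynomial. For $\fp$ as in (b), the matrix $u$ has an eigenvalue in $O/\fp$. This
is a primitive $m$-th root of unity, which contradicts (b).
\end{proof}

Let $X$ and $N$ be as in Proposition~\ref{pro-Hir}. Because $W$ is transitive on
the cusps, $N$ consists of $2^r$ disjoint nodal rational curves $N_i$ with
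$N_i^2=-1$ and $K_X\cdot N_i=1$.

\begin{proposition}\label{pro-X}
The complex surface $X$ is minimal of general type with $p_g=q=0$, $K_X^2=8-2^r$
and $\pi_1(X)=G$. The involution $w$ acts on $G$ by inversion.
\end{proposition}

\begin{proof}
A unipotent element of $\Gamma_0$ has $a+d=2$ and $ad\equiv1\pmod\fn$. Since $\fn$
is squarefree, it lies in $\Gamma_1$. Propositions~\ref{pro-Hir}(4)
and~\ref{pro-Vas} now give $\pi_1(X)=G$. Conjugation by $\mat0{-1}\nu0$ exchanges
$a$ and $d$, so it inverts $G$.

By (a) we have $e(U)=4$. Thus $e(X)=4+2^r$ and
$K_X^2=(K_X+N)^2+N^2=8-2^r$, and Noether's formula gives $\chi(\cO_X)=1$. As
$\pi_1(X)$ is finite, $p_g=q=0$. Since $K_X^2>0$ and $K_X$ has positive degree on
the nef divisor $K_X+N$, Riemann--Roch shows that $K_X$ is big.

Suppose that $E$ is a $(-1)$-curve, and put $m_i=E\cdot N_i$ and $m=\sum m_i$. The
universal cover of $U$ is a bounded domain, so $m\ge3$. Contract $E$ to get $X'$,
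let $N_i'$ be the image of $N_i$, and let $D$ be the sum of the $N_i'$ with
$m_i>0$. For each component of $D$ we have
\[
 D\cdot N_i'=-1+mm_i>0,\qquad K_{X'}\cdot N_i'=1-m_i\le0.
\]
So $D$ is a nonzero effective nef divisor with $K_{X'}\cdot D\le0$. This is
impossible because $K_{X'}$ is big.
\end{proof}

Let $T\to X$ be the universal cover. The groups $\Gamma_0$ and $\Gamma_1$ have the
same unipotent elements, so $T$ is the toroidal compactification of
$\Gamma_1\backslash\mH^2$ given by the same fans as $X$.

Fix a subgroup $W'\subset W$ containing $w$, and let $Y$ be the minimal resolution
of $X/W'$. In the main case $W'=W=\langle w\rangle$.

\begin{theorem}\label{thm-C}
Each involution in $W$ has exactly four fixed points on $X$, and distinct
involutions have no common fixed point. The complex surface $Y$ is minimal of
general type and topologically simply connected, with $p_g=q=0$ and
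$K_Y^2=(8-2^r)/|W'|$. In particular $K_Y^2=3$ for $\nu=8+\sqrt5$.
\end{theorem}

\begin{proof}
The group $W$ acts freely on the cusps, hence on $N$. A non-scalar matrix over $F$
with totally positive determinant acts nontrivially on both factors of $\mH^2$.
Therefore fixed points are isolated, and each stabilizer embeds in the rotation
group of the first factor and is cyclic. In the holomorphic Lefschetz formula each
fixed point of an involution contributes $1/4$, and the sum is $1$ because
$p_g=q=0$. This proves the first assertion.

It follows that $X/W'$ has only nodes and that its canonical divisor pulls back to
$K_X$. So $K_Y$ is nef, $K_Y^2=K_X^2/|W'|$, and $p_g(Y)=q(Y)=0$.

Let $H$ be the group of all lifts of elements of $W'$ to $T$, so that $X/W'=T/H$.
Let $H_0$ be the normal subgroup generated by the elements having a fixed point.
It maps onto $W'$. If $\tilde w\in H_0$ lies over $w$, then $H_0$ contains
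$g\tilde wg^{-1}\tilde w^{-1}=g^2$ for all $g\in G$. By (c) we get $H_0=H$, and
Lemma~\ref{lem-Arm} applies.
\end{proof}

\section{Existence of smooth models}\label{sec-4}

In this section we extend $X$, together with the action of $W$, over each of the
following rings $R$, where $p$ is a prime not dividing $\Nm\fn$:
\[
 R=\mQ,\qquad R=\mZ_p\ \ (p\ne5),\qquad R=\mZ_5[\sqrt5]\ \ (p=5).
\]
Note that in the last two cases the residue field is the prime field $\mF_p$.

Consider triples $(A,\lambda,\eta)$ over $R$-schemes. Here $A$ is an abelian
surface with an action of $O$, $\lambda$ is an $O$-linear principal polarization,
and $\eta$ is an $O$-linear closed immersion of the Cartier dual of $O/\fn$ into
$A$. For $p=5$ we add a \emph{splitting}: a line subbundle of the Hodge bundle such
that $\sqrt5\in O$ acts on it as the scalar $\sqrt5\in R$ and on the quotient as
$-\sqrt5$. We quote the following from \cite{Ra,Ch,DP,Di}, and from \cite{PR} and
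\cite[\S2]{RX} for $p=5$.

\begin{proposition}\label{pro-mod}
This moduli problem is represented by a smooth $R$-scheme $\cM$ with complex fiber
$\Gamma_1\backslash\mH^2$.
\begin{enumerate}
\item The fans of $T$ define a smooth projective $R$-scheme $\cT\supset\cM$ with
complex fiber $T$. The boundary $\cD=\cT\setminus\cM$ is a relative normal crossing
divisor.
\item A multiple of $K_{\cT/R}+\cD$ defines the morphism to the minimal
compactification. The preimage of the cusps is $\cD$. On $\cM$ this morphism is an
open immersion, except that for $p=5$ it contracts finitely many complete curves in
the closed fiber of $\cM$.
\end{enumerate}
\end{proposition}

By (1), the components and the nodes of the boundary in the geometric closed fiber
correspond bijectively to those in $T$, with the same intersection numbers.

\begin{lemma}\label{lem-aut}
Let $(A,\lambda,\eta)$ be a geometric point of $\cM$ and let $C$ be the image of
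$\eta$. The only $O$-linear automorphisms of $(A,\lambda)$ preserving $C$ are
$\pm1$.
\end{lemma}

\begin{proof}
Such an automorphism has finite order. No elliptic curve admits an action of $O$,
so $\operatorname{End}_O(A)\otimes\mQ$ is a division algebra. Its commutative
subfields containing $F$ have degree at most $2$ over $F$. Hence an automorphism
$\ne\pm1$ has a power $u$ with $\Phi_m(u)=0$ and $m\in\{3,4,5\}$. Then $u$ acts on
$C[\fp]\cong O/\fp$ by a root of $\Phi_m$ for every $\fp\mid\fn$, contrary to (b).
\end{proof}

\begin{lemma}\label{lem-ext}
Let $\cV$ be $\cT$, or the quotient of $\cT$ by a finite group acting freely and
preserving $\cD$, and let $\cB$ be its boundary. Every $R$-automorphism $g$ of
$\cV\setminus\cB$ extends to $\cV$.
\end{lemma}

\begin{proof}
The generic fiber is minimal of general type, so $g$ extends to it. Thus $g$ is an
automorphism outside a closed subset of codimension at least $2$, and it preserves
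$L=m(K_{\cV/R}+\cB)-\cB$ for every $m$. Hence $g$ acts on
$\cV'=\operatorname{Proj}\bigoplus_jH^0(\cV,jL)$.

The divisor $-\cB$ has positive degree on each boundary curve of each geometric
fiber, because $-N\cdot N_i=1$. By Proposition~\ref{pro-mod}(2), $L$ is therefore
semiample for large $m$, and $\cV\to\cV'$ is an isomorphism over a neighborhood of
the image of $\cB$. This image is the closure of its generic fiber, so $g$
preserves it. Hence $g$ and $g^{-1}$ are regular along $\cB$.
\end{proof}

\begin{theorem}\label{thm-model}
There is a smooth projective $R$-scheme $\cX$ with an action of $W$, whose complex
fiber is $X$ with its Atkin--Lehner action, and $\cT\to\cX$ is an \'etale $G$-cover.
\end{theorem}

\begin{proof}
The group $G$ acts on $\cM$ by multiplying $\eta$, hence on $\cT$ by
Lemma~\ref{lem-ext}. It acts freely on the geometric points of $\cM$ by
Lemma~\ref{lem-aut}. Suppose that $g\in G$ fixes a geometric point of $\cD$. Then
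$g$ preserves a node or a component of the boundary in that fiber, and so also in
$T$. The components are rational, so $g$ has a fixed point on $T$, and $g=1$.
Therefore $\cX=\cT/G$ is smooth and projective and $\cT\to\cX$ is \'etale, even if
$p$ divides $|G|$.

The open part $\cM/G$ is the coarse moduli scheme of triples $(A,\lambda,C)$, with
a splitting if $p=5$. On it $w_\fm$ is given by
\begin{equation}\label{eq-AL}
 (A,\lambda,C)\longmapsto
 \bigl(A/C[\fm],\ \lambda',\ (C+A[\fm])/C[\fm]\bigr),
\end{equation}
where $\lambda'$ is the principal polarization pulling back to $\mu\lambda$. The
isogeny $A\to A/C[\fm]$ is \'etale, so it identifies the Hodge bundles and
transports the splitting. By Lemma~\ref{lem-ext} this action extends to $\cX$.
\end{proof}

\section{Properties of the quotient over the prime fields}\label{sec-5}

In this section we prove Theorem~\ref{thm-main}. All the properties in question are
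preserved by extension of the ground field, so it suffices to treat $\mQ$ and
$\mF_p$. For $R=\mQ$ the minimal resolution of $\cX/W'$ is a model of $Y$ over
$\mQ$, and Theorem~\ref{thm-C} settles this case.

\begin{lemma}\label{lem-sp}
Let $R$ be one of the local rings of Section~\ref{sec-4} with residue field
$\mF_p$. Let $\cV$ be smooth and projective over $R$, with complex fiber a minimal
surface $V$ of general type. Then the closed fiber $V_p$ is minimal of general
type, with the same $K^2$ and $\chi(\cO)$ as $V$. If $V$ is simply connected, so
is $V_p$. If moreover $p$ is odd, then $q(V_p)=0$.
\end{lemma}

\begin{proof}
The numbers $K^2$ and $\chi(\cO)$ are constant, and $V_p$ is of general type by
semicontinuity of the plurigenera. The normal bundle of a $(-1)$-curve has
$H^1=0$, so such a curve in the geometric closed fiber would lift to $V$. The
specialization map of fundamental groups is surjective~\cite[Exp.~X]{SGA}.

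For odd $p$ the ramification index of $R$ is less than $p-1$, since it is $2$ for
$p=5$ and $1$ otherwise. So $\Pic^\tau_{\cV/R}$ is flat by
Proposition~\ref{pro-Ray}. It is separated, and its generic fiber is trivial when
$V$ is simply connected. Hence it is trivial, and its tangent space
$H^1(V_p,\cO)$ vanishes.
\end{proof}

\begin{proposition}\label{pro-odd}
For every odd prime $p\nmid\Nm\fn$ there is a simply connected minimal surface of
general type over $\mF_p$ with $p_g=q=0$ and $K^2=(8-2^r)/|W'|$.
\end{proposition}

\begin{proof}
The order of $W'$ is invertible in $R$, so the fixed scheme in $\cX$ of each
subgroup of $W'$ is smooth and proper over $R$. By Theorem~\ref{thm-C} the fixed
schemes of the involutions are therefore finite, \'etale and pairwise disjoint.
Each involution acts as $-1$ on the normal bundle of its fixed scheme. After we
blow up these schemes, every nontrivial stabilizer is generated by a reflection.
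So the quotient $\cY$ of the blow-up by $W'$ is smooth and projective over $R$,
with complex fiber $Y$. Now apply Lemma~\ref{lem-sp}. Since $\chi(\cO)=1$ and
$q=0$, we also get $p_g=0$.
\end{proof}

It remains to treat $p=2$ for $\nu=8+\sqrt5=7+2\varepsilon$. Let $X_2$, $T_2$ and
$M_2$ be the fibers of $\cX$, $\cT$ and $\cM$ over $k=\overline{\mF}_2$. By
Lemma~\ref{lem-sp}, $X_2$ is minimal of general type with $K^2=6$ and
$\chi(\cO)=1$, and $T_2$ is simply connected. So $\pi_1(X_2)=\mZ/29$.

The prime $2$ is inert in $O$. The two homomorphisms $O\to k$ split the first de
Rham cohomology of the universal abelian surface over $M_2$ as $H_1\oplus H_2$.
Each $H_i$ has rank $2$ and contains a Hodge line bundle $\omega_i$. The
Kodaira--Spencer map is an isomorphism~\cite{Ra}
\begin{equation}\label{eq-KS}
 \omega_1^{2}\oplus\omega_2^{2}\cong\Omega^1_{M_2}.
\end{equation}

\begin{lemma}\label{lem-fin}
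The involution $w$ has finitely many fixed points on $X_2$.
\end{lemma}

\begin{proof}
Since $w$ exchanges the two boundary curves, all fixed points lie in $M_2/G$.
Suppose that $w$ fixes a curve pointwise. Let $Z\subset M_2$ be a smooth
irreducible locally closed curve lying over it, and let $A\to Z$ be the universal
abelian surface.

By \eqref{eq-AL}, the geometric generic fiber of $A$ has an $O$-linear endomorphism
$\varphi$ with kernel $C$ such that $\varphi(A[\fn])=C$ and
$\varphi^*\lambda=\nu\lambda$. Then $\varphi^2$ has kernel $A[\fn]$, so
$\varphi^2/\nu$ is an automorphism of $(A,\lambda)$. It commutes with $\varphi$ and
hence preserves $C$. Lemma~\ref{lem-aut} gives $\varphi^2=\pm\nu$. Endomorphisms
of an abelian variety are defined over a separable extension. So, after replacing
$Z$ by a curve \'etale over it, we may assume that $\varphi$ is defined over $Z$.

Put $t=\varphi-1$. Then
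\[
 t^2+2t=2c,\qquad c=3+\varepsilon\ \text{ or }\ c=-4-\varepsilon,
\]
and in both cases $c$ is prime to $2$. In particular $t^2=0$ on $H_i$. On the other
hand, $t$ does not vanish on any fiber of $H_i$. Otherwise $t$ would be divisible
by $2$ on the corresponding summand of crystalline cohomology, and $2c$ would be
divisible by $4$ there. Hence the kernel of $t$ on $H_i$ is a line subbundle. Since
$t$ is nilpotent and preserves $\omega_i$, this kernel is $\omega_i$.

Endomorphisms of $A$ commute with the Gauss--Manin connection. So $\omega_1$ and
$\omega_2$ are horizontal, and the Kodaira--Spencer map of $A\to Z$ vanishes. This
contradicts \eqref{eq-KS}, because $Z\to M_2$ is unramified.
\end{proof}

\begin{lemma}\label{lem-D4}
The involution $w$ has exactly one fixed point on $X_2$, and its image in $X_2/w$
is a rational double point of type $D_4$.
\end{lemma}

\begin{proof}
The intersection number of the graph of $w$ with the diagonal is constant in the
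family $\cX\times_R\cX$, so it equals $4$. By Lemma~\ref{lem-fin} it is the length
of the fixed scheme. In the notation of Proposition~\ref{pro-Art}, a fixed point
contributes $4\dim_kk[[x,y]]/(a,b)$. So there is one fixed point, and the linear
parts $a_1,b_1$ of $a,b$ are linearly independent.

The quotient is a double point with tangent cone $z^2$, and its cubic term modulo
$z$ is $a_1^2y+b_1^2x$. The partial derivatives $b_1^2$ and $a_1^2$ of this binary
cubic have no common zero in $\mP^1$, so it has three distinct roots. Such a double
point is of type $D_4$~\cite[\S24]{Lip}.
\end{proof}

\begin{lemma}\label{lem-pg}
We have $p_g(X_2)=0$.
\end{lemma}

\begin{proof}
Call a section of $\omega_1^a\otimes\omega_2^b$ on $M_2$ a form of weight $(a,b)$.
The partial Hasse invariants $h_1$ and $h_2$ are nonzero forms of weights $(-1,2)$
and $(2,-1)$, and both vanish at the superspecial points. By
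\cite[Theorem~5.1]{DK}, a form of weight $(a,b)$ is divisible by $h_1$ if $2a<b$,
and by $h_2$ if $2b<a$. Dividing a form of weight $(2,0)$ repeatedly, we pass
through the weights
\[
 (2,0),\quad(0,1),\quad(1,-1),\quad(-1,0),\quad\dots
\]
Each step lowers $a+b$ by one, and one of the two inequalities holds whenever
$a+b<0$. So the process never stops, and the form is zero. The same holds in weight
$(0,2)$. By \eqref{eq-KS} we get $H^0(X_2,\Omega^1)=0$.

The kernel of Frobenius on $H^1(X_2,\cO)$ is the space of locally exact $1$-forms,
so Frobenius is bijective. Therefore
$H^1(X_2,\cO)=H^1_{\text{\'et}}(X_2,\mZ/2)\otimes k$, which vanishes because
$\pi_1(X_2)=\mZ/29$. Since $\chi(\cO)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The field $\mQ$ was treated above, and Proposition~\ref{pro-odd} covers $\mF_p$ for
$p\ne2,59$. Let $Y_2$ be the minimal resolution of $X_2/w$. It is defined over
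$\mF_2$, since $X_2$ and $w$ are. By Lemma~\ref{lem-D4} the resolution is crepant
and $X_2\to X_2/w$ is \'etale outside one point. So $K_{Y_2}$ is nef and
$K_{Y_2}^2=3$. Regular $2$-forms on $Y_2$ pull back injectively to $X_2$, so
$p_g(Y_2)=0$ by Lemma~\ref{lem-pg}.

Over the strict henselization of $\mZ_2$, the map $\cT\to\cX$ is the universal
cover. The lifts of $1$ and $w$ to it form a group of order $58$, which is dihedral
by Proposition~\ref{pro-X}. Since $w$ has a fixed point on $X_2$, one reflection in
this group has a fixed point on $T_2$. All reflections are conjugate and they
generate the group, so $Y_2$ is simply connected by Lemma~\ref{lem-Arm}.

Finally, $H^2(Y_2,\cO)=0$ implies that $\Pic^0(Y_2)$ is smooth. It is then an
abelian variety without $3$-torsion, hence trivial, and $q(Y_2)=0$.
\end{proof}

\section{More examples}\label{sec-6}

In this section we apply the same construction to $\nu=2(4+\sqrt5)$. Now $r=2$, and
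the primes dividing $\fn$ have norms $4$ and $11$. Property (a) holds because
$5\cdot12=60$. For (b) we use the prime of norm $11$ when $m=3$ or $4$, and the
prime of norm $4$ when $m=5$. The group
$G=(\mF_4^\times\times\mF_{11}^\times)/\{\pm1\}$ has order $15$, which gives (c).

Thus $X$ has $K^2=4$ and fundamental group $\mZ/15$, and $W\cong(\mZ/2)^2$. The
choice $W'=\langle w\rangle$ gives $K_Y^2=2$, and the choice $W'=W$ gives
$K_Y^2=1$. Theorems~\ref{thm-C} and~\ref{thm-model} and Proposition~\ref{pro-odd}
now prove Theorem~\ref{thm-main2} for $d=1$ and $2$.

\section{A simply connected surface over $\mQ$ with $p_g=0$ and $K^2=4$}
\label{sec-7}

In this section we descend Szab\'o's surface to $\mQ$. Let $E=\mQ(\theta)$, where
$\theta^3-\theta^2-4\theta-1=0$, be the cyclic cubic field of discriminant $169$.
Let $B$ be a quaternion algebra over $E$ ramified exactly at the prime over $13$
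and at one real place. Let $\Lambda\subset B$ be a maximal order, $\Lambda^1$ its
group of elements of norm one, and $V=\Lambda^1\backslash\mH^2$.

Szab\'o~\cite{Sz1} proves the following, with a computer-assisted volume estimate.
The surface $V$ is a fake quadric and has a holomorphic involution $\iota$ such
that the minimal resolution $S$ of $V/\iota$ is a topologically simply connected
minimal surface of general type with $p_g=0$ and $K^2=4$.

\begin{theorem}\label{thm-4}
The surface $S$ has a model over $\mQ$.
\end{theorem}

\begin{proof}
The Minkowski bound of $E$ is less than $3$ and the prime $2$ is inert, so $E$ has
class number one. The unit $\theta$ is negative at exactly two real places. Its
conjugates and $-1$ therefore generate units of all signs, and totally positive
units are squares. By Eichler's theorems, all maximal orders of $B$ are conjugate,
and the norms of units of $\Lambda$ take all signs at the two split real places.
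Moreover $\operatorname{Gal}(E/\mQ)$ fixes the prime over $13$ and permutes the
real places simply transitively. Hence the isomorphism class of $V$ does not depend
on $\Lambda$, on the choice of upper or lower half planes, or on the ramified real
place.

Let $\tau\in\Aut(\mC)$. The conjugation theorem for connected Shimura varieties
(see \cite[\S1]{MS}) says that $\tau V$ is the Shimura surface of a quaternion
algebra over $E$ with the same invariants and the same level at the finite places,
the invariants at the real places being permuted by $\tau$. Hence $\tau V\cong V$.

We claim that $\Aut(V)=\langle\iota\rangle$. An automorphism of $V$ lifts to
$\mH^2$ and so acts on $M_2(\mR)\times M_2(\mR)$. It preserves $\Lambda^1$ up to
signs in the two factors. Hence it preserves the subgroup generated by the squares,
whose $\mQ$-span is $B$. The resulting automorphism of $B$ fixes the ramified real
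place, so it is trivial on $E$ and is conjugation by some $b\in B^\times$. The norm
of $b$ is totally positive because the automorphism is holomorphic. Since $b$
normalizes $\Lambda^1$, it normalizes $\Lambda$ by strong approximation. As $E$ has
class number one and $B$ ramifies at only one finite prime,
$E^\times\Lambda^\times$ has index at most $2$ in the normalizer of $\Lambda$.
Its elements of totally positive norm lie in $E^\times\Lambda^1$. So
$|\Aut(V)|\le2$, which proves the claim.

Being a Shimura surface, $V$ is defined over a number field. Choose a finite Galois
extension $L/\mQ$ over which $V$, $\iota$ and isomorphisms $f_\tau:\tau V\to V$ for
all $\tau\in\operatorname{Gal}(L/\mQ)$ are defined. Each $f_\tau$ is unique up to
$\iota$, so it induces a canonical isomorphism $\tau S\to S$. These isomorphisms
satisfy the cocycle condition. Since $S$ is projective, it descends to $\mQ$.
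\end{proof}

A model of $S$ over $\mQ$ extends to a smooth projective scheme over $\mZ[1/n]$ for
some $n$. Lemma~\ref{lem-sp} applies at every odd prime not dividing $n$. This
proves Theorem~\ref{thm-main2} for $d=4$, and the case $d=3$ is contained in
Theorem~\ref{thm-main}.

\medskip

\noindent{\bf Open Problem.} Find a simply connected minimal surface of general
type with $p_g=0$ and $K^2=3$ over $\mF_{59}$. Decide whether such surfaces with
$K^2=5$ or $6$ exist over $\mQ$.

\end{document}
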